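\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{An elementary proof of the free energy fluctuations of the heavy-tailed spherical Sherrington--Kirkpatrick model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Kim and Lee on the phase transition and the limit laws of the free energy of the spherical Sherrington--Kirkpatrick model with tail exponent $\alpha\in(0,2)$. The proof rests on one linear change of variables, one truncation of the interaction matrix, and Jensen's inequality. It assumes only regular variation of the tail, and it gives the Laplace transform of the high temperature limit in closed form.

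\medskip\noindent\textbf{Keywords}: Spherical spin glass, Heavy tails, Free energy, Spherical integral
\end{abstract}

\section{Introduction}

The Sherrington--Kirkpatrick (SK) model \cite{SK} is the basic mean-field model of a spin glass. Kosterlitz, Thouless, and Jones \cite{KTJ} observed that it becomes solvable when the spins range over a sphere, since the partition function is then a function of the spectrum of the interaction matrix. For this spherical (SSK) model with light-tailed interaction, the free energy has a deterministic limit. Baik and Lee \cite{BL} showed that its fluctuations are Gaussian above a critical temperature and Tracy--Widom below it.

Kim and Lee \cite{KL} found a different picture for interactions with tail exponent $\alpha\in(0,2)$. At every inverse temperature $\beta$, both phases occur with positive probability, and the largest eigenvalue decides between them. If it is below a threshold, the logarithm of the partition function $Z_N$ converges in distribution without rescaling. If it is above the threshold, $N^{-1}\log Z_N$ has a random positive limit. The purpose of this paper is to prove their theorem by elementary means.

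\subsection{Main contribution}

We prove the main theorem of \cite{KL} in full (Theorem \ref{main}). The argument has three ingredients.
\begin{itemize}
\item (Lemma \ref{lem:formula}) A linear change of variables writes $\log Z_N$ as an explicit log-determinant expression plus a non-positive remainder. Dropping the remainder gives the upper bound in both regimes. Both lower bounds come from Jensen's inequality.
\item (Lemma \ref{lem:trunc}) Up to an error that vanishes in the Hilbert--Schmidt norm, the rescaled interaction matrix is a direct sum of $2\times2$ blocks and a zero block.
\item (Lemma \ref{lem:T}) The log-determinant therefore reduces to a sum of i.i.d.\ variables, and its limiting Laplace transform is given by a beta integral.
\end{itemize}

There is no contour integral, no saddle point to locate, and no series expansion. We need no estimate on eigenvalue gaps or eigenvalue counts, and we quote no result from random matrix theory, spin glass theory, or the theory of stable laws. In \cite{KL}, a monotonicity condition is imposed on the slowly varying part of the tail in order to control the top eigenvalue gap. That condition is not needed here.

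\subsection{Related works}

The proof in \cite{KL} follows the method of \cite{BL}. It represents $Z_N$ by a contour integral, locates the random saddle point, and carries out a separate steepest descent analysis in each regime. It also relies on the stable limit theorem and on Soshnikov's description of the extreme eigenvalues \cite{Sosh}.

The closest later work is by Kim \cite{Kim25}, who treats the more general mixed $p$-spin model by reducing it to monomials in disjoint sets of spins. The approximation of $\log Z_N$ by a sum over the couplings, as in \eqref{eq:TN} below, appears in \cite[Theorem 1.4]{Kim25} for a model without diagonal terms. The method there is a term-by-term analysis of the exponential series, followed by separate estimates to remove the smaller couplings. In \cite{Kim26}, Kim obtains the limit of $N^{-1}\log Z_N$ for a wider range of exponents by way of Gaussian universality. That result does not address the order one limit of $\log Z_N$.

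Several of our tools have precedents. The observation that the large entries lie in distinct rows is from \cite{Sosh}, and the Hilbert--Schmidt bound on the small entries is used in \cite{BCHJ}. Our change of variables produces what statisticians call the angular central Gaussian distribution. The upper bound in Lemma \ref{lem:formula} is the integrated form of the envelope inequality of Kent, Ganeiber, and Mardia \cite{KGM}, and our remainder is the logarithm of the acceptance probability of their sampler. Power \cite{Power} bounds that probability below by $cN^{-1/2}$ under optimal tuning; we do not use this bound. A related Gaussian change of measure underlies the work of Guionnet and Ma\"ida \cite{GM} on rank one spherical integrals, and Lemma \ref{lem:low} is a quantitative form of a special case of their asymptotics. Everything we need from these works is proved below.

\subsection{Organization of the paper}

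Section \ref{sec:result} contains the model and the theorem. Section \ref{sec:prelim} states three lemmas, whose complete proofs are in Appendix \ref{app:proof}. The two regimes are treated in Sections \ref{sec:high} and \ref{sec:low}. Appendix \ref{app:T}, which the proof does not use, describes the high temperature limit further.

\section{Definitions and main results}\label{sec:result}

\begin{rem}[Notational remark]
Limits are taken as $N\to\infty$ unless stated otherwise, and $\Rightarrow$ means convergence in distribution. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm. The symbols $\P,\E$ refer to the interaction. The symbols $\P_u,\E_u$ refer to a uniform point $u$ on the unit sphere of $\R^N$, with the interaction held fixed.
\end{rem}

\subsection{Definitions}

\begin{defn}[Heavy-tailed Wigner matrix]\label{def:M}
Fix $\alpha\in(0,2)$. Let $M$ be a real symmetric $N\times N$ matrix whose $n=N(N+1)/2$ entries $M_{ij}$, $i\le j$, are i.i.d.\ with a law that does not depend on $N$. We assume that
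\[
\bar F(x):=\P(|M_{11}|>x)=L(x)x^{-\alpha},
\]
where $L$ is slowly varying, that is, $L>0$ and $L(tx)/L(x)\to1$ as $x\to\infty$ for each $t>0$. The largest eigenvalue of $M$ is denoted by $\lambda_1$.
\end{defn}

\begin{defn}[Partition function]\label{def:Z}
Let $b_N=\inf\{t:\bar F(t)\le 1/n\}$, and let $\Omega_N$ be the uniform probability measure on $S_N=\{x\in\R^N:|x|^2=N\}$. For $\beta>0$, set
\[
Z_N=\int_{S_N}\exp\big(\beta b_N^{-1}\langle x,Mx\rangle\big)\,\dd\Omega_N(x).
\]
\end{defn}

\subsection{Main results}

Put $\theta=(2\beta)^\alpha$, and define the disjoint events
\[
F_1=\Big\{\lambda_1<\frac{b_N}{2\beta}\Big\},\qquad F_2=\Big\{\lambda_1>\frac{b_N}{2\beta}\Big\}.
\]
The following is the main theorem of \cite{KL}, without the monotonicity condition on $L$ and with the law of $T$ made explicit.

\begin{thm}\label{main}
Let $M$ and $Z_N$ be as in Definitions \ref{def:M} and \ref{def:Z}.
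\begin{enumerate}[(i)]
\item We have $\P(F_1)\to e^{-\theta}$ and $\P(F_2)\to1-e^{-\theta}$.
\item Conditionally on $F_1$, $\log Z_N\Rightarrow T$, where the law of $T\ge0$ is determined by
\begin{equation}\label{eq:T}
\E e^{-2sT}=e^{\theta(1-\psi(s))},\qquad
\psi(s)=\frac{\Gamma(1-\alpha/2)\,\Gamma(1+s)}{\Gamma(1+s-\alpha/2)},\qquad s>0.
\end{equation}
\item Conditionally on $F_2$, $\frac1N\log Z_N\Rightarrow\beta X-\frac12\log(2e\beta X)$, where
\begin{equation}\label{eq:X}
\P(X>x)=\frac{1-\exp(-x^{-\alpha})}{1-e^{-\theta}},\qquad x\ge\frac1{2\beta}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) is contained in Lemma \ref{lem:trunc}(d). Parts (ii) and (iii) are Propositions \ref{prop:high} and \ref{prop:low}.
\end{proof}

\subsection{Strategy of the proof}

Throughout, we work with the matrix $A=2\beta M/b_N$ and its eigenvalues $a_1\ge\dots\ge a_N$. In this notation,
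\[
Z_N=\E_u\exp\Big(\frac N2\langle u,Au\rangle\Big),\qquad F_1=\{a_1<1\},\qquad F_2=\{a_1>1\}.
\]
We also set
\[
\varphi(a)=\tfrac12(a-1-\log a)\ge0,\qquad a>0.
\]
Because $\alpha<2$, the sequence $\|A\|_{\HS}$ is tight and $\Tr A\to0$ in probability. For matrices of this size, two deterministic estimates (Lemmas \ref{lem:high} and \ref{lem:low}) give
\[
\log Z_N\approx-\tfrac12\log\det(I-A)\quad\text{if }\|A\|\le1-\delta,
\qquad
\tfrac1N\log Z_N\approx\varphi(a_1)\quad\text{if }a_1>1.
\]
We then read off $a_1$ and $\det(I-A)$ from the large entries of $A$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Properties of heavy-tailed Wigner matrices}

Fix $p\in(\alpha,2)$. The tail assumption enters the proof only through the following lemma.

\begin{lem}\label{lem:tail}
For each $v>0$, we have $n\P(|A_{11}|>v)\to\theta v^{-\alpha}$. Moreover, there is a constant $C$ such that, for all large $N$,
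\begin{equation}\label{eq:tail}
n\P(|A_{11}|>v)\le Cv^{-p}\qquad\text{for all }0<v\le1.
\end{equation}
\end{lem}

We split $A$ into its large and small entries by setting
\[
D_{ij}=A_{ij}\one\{|A_{ij}|>N^{-1/4}\},\qquad R=A-D,\qquad m_N=\max_{i,j}|D_{ij}|.
\]
Let $\mathcal M_N$ be the event that $D$ has zero diagonal and at most one non-zero entry in each row. On this event, after a permutation of the coordinates, $D$ is a direct sum of blocks $\left(\begin{smallmatrix}0&D_{ij}\\D_{ij}&0\end{smallmatrix}\right)$ and a zero block. Hence
\begin{equation}\label{eq:blocks}
\lambda_{\max}(D)=\|D\|=m_N,\qquad\det(I-D)=\prod_{i\le j}(1-D_{ij}^2)\qquad\text{on }\mathcal M_N.
\end{equation}

\begin{lem}\label{lem:trunc}
The decomposition $A=D+R$ has the following properties.
\begin{enumerate}[(a)]
\item $\P(m_N\le v)\to\exp(-\theta v^{-\alpha})$ for each $v>0$.
\item $\P(\mathcal M_N)\to1$.
\item $\|R\|_{\HS}$ and $\Tr R$ tend to $0$ in probability, and $\|A\|_{\HS}$ is tight.
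\item $\P(a_1\le v)\to\exp(-\theta v^{-\alpha})$ for each $v>0$. In particular, $\P(F_1)\to e^{-\theta}$ and $\P(F_2)\to1-e^{-\theta}$. Furthermore, $\P(F_1\,\triangle\,\{m_N<1\})\to0$.
\end{enumerate}
\end{lem}

Both lemmas are proved in Appendix \ref{app:proof}.

\subsection{Integral representation formula for the partition function}

The following real identity takes the place of the contour integral. It holds for every real symmetric matrix $A$.

\begin{lem}\label{lem:formula}
Let $z>a_1$ and $W=\langle u,(zI-A)^{-1}u\rangle$. Then
\begin{equation}\label{eq:formula}
\log Z_N=\frac{N(z-1)}2-\frac12\log\det(zI-A)+\log\E_u e^{-N\varphi(1/W)},
\end{equation}
and the last term is non-positive.
\end{lem}

The proof, also in Appendix \ref{app:proof}, is a single linear substitution.

\section{High temperature regime}\label{sec:high}

This section proves part (ii) of the theorem.

\begin{prop}\label{prop:high}
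Conditionally on $F_1$, $\log Z_N\Rightarrow T$, with $T$ as in \eqref{eq:T}.
\end{prop}

We start with the deterministic estimate.

\begin{lem}\label{lem:high}
If $\|A\|\le1-\delta$ with $\delta>0$, then
\[
\Big|\log Z_N+\frac12\log\det(I-A)\Big|
\le\frac{\big(|\Tr A|+\delta^{-1}\|A\|_{\HS}^2\big)^2+2\delta^{-2}\|A\|_{\HS}^2}{N+2}.
\]
\end{lem}

\begin{proof}
Take $z=1$ in Lemma \ref{lem:formula}. Then $W\ge1/2$ and $W-1=\langle u,Bu\rangle$, where
\[
B=(I-A)^{-1}A=A+A(I-A)^{-1}A.
\]
Since $\log W\le W-1$,
\[
\varphi(1/W)\le\frac12\Big(\frac1W-2+W\Big)=\frac{(W-1)^2}{2W}\le\langle u,Bu\rangle^2.
\]
Jensen's inequality now gives
\[
0\le-\log\E_ue^{-N\varphi(1/W)}\le N\,\E_u\langle u,Bu\rangle^2=\frac{(\Tr B)^2+2\|B\|_{\HS}^2}{N+2}.
\]
The equality follows by diagonalizing $B$ and using $\E_u[u_i^2u_j^2]=(1+2\cdot\one\{i=j\})/(N(N+2))$. Finally, $\|(I-A)^{-1}\|\le\delta^{-1}$, so the two expressions for $B$ give $\|B\|_{\HS}\le\delta^{-1}\|A\|_{\HS}$ and $|\Tr B|\le|\Tr A|+\delta^{-1}\|A\|_{\HS}^2$.
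\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:high}]
By Lemma \ref{lem:trunc}(d), the total variation distance between $\P(\,\cdot\mid F_1)$ and $\P(\,\cdot\mid m_N<1)$ tends to $0$. We may therefore condition on $\{m_N<1\}$ instead of $F_1$. On this event, define
\begin{equation}\label{eq:TN}
T_N=-\frac12\sum_{i\le j}\log(1-D_{ij}^2)\ge0.
\end{equation}
Lemma \ref{lem:T} below shows that $T_N\Rightarrow T$ under this conditioning. It thus suffices to prove that, for each $\eta>0$,
\begin{equation}\label{eq:goal}
\P\big(m_N<1,\ |\log Z_N-T_N|>\eta\big)\to0.
\end{equation}

Fix $\delta\in(0,1/2)$ and work on the event
\[
G_N=\mathcal M_N\cap\{m_N\le1-2\delta\}\cap\{\|R\|_{\HS}\le\delta\}.
\]
For $0\le t\le1$, let $A_t=D+tR$. Then $\|A_t\|\le1-\delta$ by \eqref{eq:blocks}, and $\|A_t\|_{\HS}\le\|A\|_{\HS}$ by comparing entries. Hence
\[
\Big|\frac{\dd}{\dd t}\log\det(I-A_t)\Big|
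=\Big|\Tr R+\Tr\big[(I-A_t)^{-1}A_tR\big]\Big|
\le|\Tr R|+\delta^{-1}\|A\|_{\HS}\|R\|_{\HS}.
\]
Since $\log\det(I-D)=-2T_N$ by \eqref{eq:blocks}, integration in $t$ yields
\[
\big|\log\det(I-A)+2T_N\big|\le|\Tr R|+\delta^{-1}\|A\|_{\HS}\|R\|_{\HS}.
\]
Lemma \ref{lem:high} also applies on $G_N$, with $\Tr A=\Tr R$. Both error bounds tend to $0$ in probability by Lemma \ref{lem:trunc}(c), so $\P(G_N\cap\{|\log Z_N-T_N|>\eta\})\to0$. On the other hand, Lemma \ref{lem:trunc}(a)--(c) gives
\[
\P\big(\{m_N<1\}\setminus G_N\big)\to e^{-\theta}-e^{-\theta(1-2\delta)^{-\alpha}}.
\]
Letting $\delta\downarrow0$ proves \eqref{eq:goal}.
\end{proof}

It remains to find the limit of $T_N$. We use the continuity theorem for Laplace transforms \cite[Section XIII.1, Theorem 2]{Feller}: if $Y_N\ge0$ and $\E e^{-sY_N}\to g(s)$ for all $s>0$, with $g(0+)=1$, then $Y_N$ converges in distribution to a non-negative random variable with Laplace transform $g$.

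\begin{lem}\label{lem:T}
There is a random variable $T\ge0$ satisfying \eqref{eq:T}, and $T_N\Rightarrow T$ conditionally on $\{m_N<1\}$.
\end{lem}

\begin{proof}
Let $s>0$ and write $x_+=\max(x,0)$. The $n$ variables $D_{ij}$, $i\le j$, are i.i.d., so
\[
\E\big[e^{-2sT_N};\,m_N<1\big]
=\big(\E(1-D_{11}^2)_+^s\big)^n
=\Big(1-\int_0^1s(1-v)^{s-1}\,\P(D_{11}^2>v)\,\dd v\Big)^n.
\]
By Lemma \ref{lem:tail}, $n\P(D_{11}^2>v)$ converges to $\theta v^{-\alpha/2}$ and is at most $Cv^{-p/2}$ on $(0,1)$. Since $p<2$, dominated convergence shows that $n$ times the integral tends to
\[
\theta\int_0^1s(1-v)^{s-1}v^{-\alpha/2}\,\dd v=\theta\psi(s).
\]
As $\P(m_N<1)\to e^{-\theta}$, we get $\E[e^{-2sT_N}\mid m_N<1]\to e^{\theta(1-\psi(s))}$. The continuity theorem applies because $\psi(0+)=1$.
\end{proof}

\section{Low temperature regime}\label{sec:low}

This section proves part (iii) of the theorem.

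\begin{prop}\label{prop:low}
Conditionally on $F_2$, $\frac1N\log Z_N\Rightarrow\beta X-\frac12\log(2e\beta X)$, with $X$ as in \eqref{eq:X}.
\end{prop}

Again the main step is deterministic.

\begin{lem}\label{lem:low}
If $N\ge3$ and $a_1>1$, then
\[
-\frac{\log N}N-\frac{\|A\|_{\HS}}{2\sqrt{N-1}}\le\frac1N\log Z_N-\varphi(a_1)\le\frac{1+\|A\|_{\HS}}{2N^{1/4}}.
\]
\end{lem}

\begin{proof}
For the upper bound, take $z=a_1+N^{-1/4}$ in \eqref{eq:formula} and drop the last term. For each $i$,
\[
-\log(z-a_i)=-\log z+\log\Big(1+\frac{a_i}{z-a_i}\Big)\le-\log a_1+N^{1/4}|a_i|.
\]
Summing over $i$ and using $\sum_i|a_i|\le\sqrt N\|A\|_{\HS}$ gives the upper bound.

For the lower bound, rotation invariance lets us assume that $A=\operatorname{diag}(a_1,\dots,a_N)$. By symmetry and the Cauchy--Schwarz inequality,
\[
\E_u\big[\langle u,Au\rangle\mid u_1\big]=a_1u_1^2+\frac{1-u_1^2}{N-1}\sum_{i\ge2}a_i\ge a_1u_1^2-\frac{\|A\|_{\HS}}{\sqrt{N-1}}.
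\]
The density of $|u_1|$ on $[0,1]$ is $c_N(1-x^2)^{(N-3)/2}$, and $c_N\ge1$ because the other factor is at most $1$. Thus, for $0<t<1$,
\[
\P_u(u_1^2\ge t)\ge\int_{\sqrt t}^1x(1-x^2)^{(N-3)/2}\,\dd x=\frac{(1-t)^{(N-1)/2}}{N-1}\ge\frac{(1-t)^{N/2}}N.
\]
Apply Jensen's inequality conditionally on $u_1$, and then restrict to $\{u_1^2\ge t\}$. This gives
\[
\frac1N\log Z_N\ge\frac{a_1t}2+\frac12\log(1-t)-\frac{\log N}N-\frac{\|A\|_{\HS}}{2\sqrt{N-1}}.
\]
For $t=1-1/a_1$, the first two terms on the right add up to $\varphi(a_1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:low}]
The sequence $\|A\|_{\HS}$ is tight and $\P(F_2)$ has a positive limit. Lemma \ref{lem:low} therefore shows that $\frac1N\log Z_N-\varphi(a_1)\to0$ in probability, conditionally on $F_2$. By Lemma \ref{lem:trunc}(d), for $x\ge1/(2\beta)$,
\[
\P(a_1>2\beta x\mid F_2)\to\frac{1-\exp(-x^{-\alpha})}{1-e^{-\theta}},
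\]
so $a_1\Rightarrow2\beta X$ conditionally on $F_2$. The proposition follows, since $\varphi$ is continuous and $\varphi(2\beta X)=\beta X-\frac12\log(2e\beta X)$.
\end{proof}

\appendix

\section{Proofs of technical lemmas}\label{app:proof}

\begin{proof}[Proof of Lemma \ref{lem:tail}]
Since $\bar F$ is positive and right-continuous, we have $b_N\to\infty$ and $\bar F(b_N)\le1/n<\bar F(cb_N)$ for $0<c<1$. As $\bar F(cb_N)/\bar F(b_N)\to c^{-\alpha}$, letting $c\uparrow1$ shows that $n\bar F(b_N)\to1$. Hence $n\P(|A_{11}|>v)=n\bar F(vb_N/(2\beta))\to\theta v^{-\alpha}$.

The inequality \eqref{eq:tail} is a form of Potter's bound. Choose $x_0>0$ such that $\bar F(x)\le2^p\bar F(2x)$ for $x\ge x_0$. Iterating this $\lceil\log_2(y/x)\rceil$ times gives
\[
\bar F(x)\le(2y/x)^p\,\bar F(y),\qquad x_0\le x\le y.
\]
For $0<x<x_0\le y$, the same bound holds with an extra factor $1/\bar F(x_0)$, because $\bar F(x)\le1$. Now take $y=b_N/(2\beta)$ and $x=vy$, and note that $n\bar F(y)\to\theta$.
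\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:trunc}]
(a) Once $N^{-1/4}\le v$, we have $\P(m_N\le v)=(1-\P(|A_{11}|>v))^n$. Apply Lemma \ref{lem:tail}.

(b) By \eqref{eq:tail}, $q:=\P(D_{11}\ne0)\le2CN^{-2+p/4}=o(N^{-3/2})$. The entries within a row are independent, so a union bound gives $\P(\mathcal M_N^c)\le Nq+N^3q^2\to0$.

(c) For $0<\epsilon\le1$, the bound \eqref{eq:tail} gives
\[
N^2\,\E\min(A_{11}^2,\epsilon^2)=N^2\int_0^\epsilon2v\,\P(|A_{11}|>v)\,\dd v\le\frac{4C}{2-p}\,\epsilon^{2-p}.
\]
With $\epsilon=N^{-1/4}$, this and the Cauchy--Schwarz inequality yield
\[
\E(\Tr R)^2\le N^2\,\E R_{11}^2=\E\|R\|_{\HS}^2\to0.
\]
With $\epsilon=1$, it shows that $\sum_{i,j}\min(A_{ij}^2,1)$ has bounded mean. Since $m_N$ is tight by (a), so is
\[
\|A\|_{\HS}^2\le(1+m_N^2)\sum_{i,j}\min(A_{ij}^2,1).
\]

(d) On $\mathcal M_N$, \eqref{eq:blocks} gives $|a_1-m_N|\le\|R\|\le\|R\|_{\HS}$. Thus $a_1-m_N\to0$ in probability, and $a_1$ has the same limit law as $m_N$. This law has no atom at $1$, which gives the limits of $\P(F_1)$ and $\P(F_2)$. It also gives the last claim, because $F_1\,\triangle\,\{m_N<1\}\subset\{|m_N-1|\le|a_1-m_N|\}$.
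\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:formula}]
Let $S=(zI-A)^{-1/2}$, and let $\omega$ be the volume of the unit ball in $\R^N$. The function $f(y)=\exp\big(N\langle y,Ay\rangle/(2|y|^2)\big)$ is constant along rays from the origin. Substituting $y=Sw$, we obtain
\[
Z_N=\frac1\omega\int_{|y|\le1}f(y)\,\dd y=\frac{\det S}\omega\int_{|Sw|\le1}f(Sw)\,\dd w=\det S\cdot\E_u\big[f(Su)\,|Su|^{-N}\big].
\]
The last step uses polar coordinates: the ray in direction $u$ meets $\{|Sw|\le1\}$ in a segment of length $1/|Su|$. Now $|Su|^2=W$, and $SAS=zS^2-I$ gives $\langle Su,ASu\rangle=zW-1$. Hence
\[
f(Su)\,|Su|^{-N}=\exp\Big(\frac N2\Big(z-\frac1W-\log W\Big)\Big)=e^{N(z-1)/2}\,e^{-N\varphi(1/W)}.
\]
Taking logarithms proves \eqref{eq:formula}. Its last term is non-positive because $\varphi\ge0$.
\end{proof}

\section{Statistical properties of $T$}\label{app:T}

By Fubini's theorem,
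\[
\psi(s)-1=\int_0^1s(1-v)^{s-1}(v^{-\alpha/2}-1)\,\dd v=\int_0^1\big(1-(1-x^2)^s\big)\,\alpha x^{-\alpha-1}\,\dd x.
\]
So \eqref{eq:T} says that $T$ has the law of $-\frac12\sum_k\log(1-\xi_k^2)$, where $(\xi_k)$ is a Poisson process on $(0,1)$ with intensity $\theta\alpha x^{-\alpha-1}\dd x$. Campbell's formula then gives
\[
\E T=\theta\sum_{k\ge1}\Big(\frac1{2k-\alpha}-\frac1{2k}\Big),\qquad
\operatorname{Var}T=\frac\theta4\int_0^1\log^2(1-x^2)\,\alpha x^{-\alpha-1}\,\dd x.
\]
Both are finite and positive. In particular, $T$ is non-degenerate.

This corrects a side remark in the arXiv version of \cite{KL}, according to which the mean of $T$ is undefined. Appendix B of that paper arrives at the divergent series $\theta\sum_k(2k-\alpha)^{-1}$. However, an entry truncated at $b_N/(2\beta)$ has tail $\bar F(x)-\bar F(b_N/(2\beta))$ below that level. The second term, which is omitted there, produces the terms $-1/(2k)$ above. The main theorem of \cite{KL} is not affected.

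\end{document}
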